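\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\MMM}{\textsc{mmm}}
\newcommand{\UGC}{\textsc{ugc}}
\newcommand{\SSEH}{\textsc{sseh}}
\newcommand{\yes}{\textsc{yes}}
\newcommand{\no}{\textsc{no}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{Tight NP-Hardness of Approximating\\ Minimum Maximal Matching in Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Minimum Maximal Matching} one looks for a smallest matching to which
no edge can be added. We prove that approximating it within any constant below
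\(2\) is NP-hard even in bipartite graphs. For such graphs the factor \(2\) was
known only under the Small Set Expansion Hypothesis or the Strong Unique Games
Conjecture, while the recent proof of the Unique Games Conjecture gives
\(\frac43\). Our reduction starts from OpenAI's hardness result for Uniform
Sparsest Cut, in the form given by Bonnet.

It follows that the ratio \(\frac32\) for Maximum Stable Matching with Ties is
optimal unless \(\mathrm{P}=\mathrm{NP}\). We also extend the main result to
\(r\)-partite \(r\)-uniform hypergraphs, where the tight ratio is \(r\).
\end{abstract}

\section{Introduction}

A maximum matching can be found in polynomial time, and a maximal one can be
found greedily. Asking the greedy procedure to stop as early as possible gives
a much harder problem. In \emph{Minimum Maximal Matching} (\MMM) the input is
an unweighted graph, and the goal is an inclusion-wise maximal matching with
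the fewest edges.

The sizes of two maximal matchings differ by a factor of at most \(2\), so any
of them is a \(2\)-approximation. We show that it is NP-hard to do better by a
constant, even when the graph is bipartite.

\subsection{Related Work}

Yannakakis and Gavril~\cite{YG80} proved that \MMM{} is NP-hard in bipartite
graphs of maximum degree three. They also showed that its optimum equals that
of \emph{Minimum Edge Dominating Set}. Gotthilf, Lewenstein and
Rainshmidt~\cite{GLR08} obtained the ratio \(2-c\frac{\log n}{n}\). In general
graphs, NP-hardness of approximation was proved for factors below \(\frac76\)
by Chleb\'{\i}k and Chleb\'{\i}kov\'a~\cite{CC06}, and below \(1.18\) by
Escoffier, Monnot, Paschos and Xiao~\cite{EMPX15}.

Dudycz, Lewandowski and Marcinkowski~\cite{DLM19} reached the factor \(2\) in
general graphs under the Unique Games Conjecture (\UGC), by building a matching
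on the vertex cover of Khot and Regev~\cite{KR08}. In bipartite graphs they
obtained \(\frac43\) under \UGC. They obtained \(\frac32\) under either the
Small Set Expansion Hypothesis (\SSEH)~\cite{RS10} or the Strong \UGC{} of
Bansal and Khot~\cite{BK09}. The work closest to ours is by Dudycz, Manurangsi
and Marcinkowski~\cite{DMM21}, who raised the bipartite bound to \(2\) under
either of these two stronger hypotheses.

In 2026 OpenAI released a proof of \UGC~\cite{OAI-UG}. Together
with~\cite{DLM19}, it gives NP-hardness for every factor below \(2\) in general
graphs and below \(\frac43\) in bipartite graphs. To our knowledge, both
hypotheses used in~\cite{DMM21} remain open.

\subsection{Removing the Conjectures}

A maximal matching leaves an independent set unmatched. In general graphs it is
therefore enough to rule out large independent sets. In bipartite graphs one
has to rule out two large sets, on opposite sides, with no edge between them.
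These sets may lie in distant parts of the instance, which is why earlier
reductions assumed some form of expansion. We obtain the expansion from the
hardness of Uniform Sparsest Cut and prove our main result.

\begin{theorem}\label{thm:main}
For every \(\epsilon>0\) it is NP-hard to distinguish, given a bipartite graph
with \(n\) vertices on each side, between the following cases.
\begin{itemize}
\item (\yes{} instance) Some maximal matching has at most
  \((\frac12+\epsilon)n\) edges.
\item (\no{} instance) Any two sets of at least \(\epsilon n\) vertices on
  opposite sides are joined by an edge. In particular, every maximal matching
  has more than \((1-\epsilon)n\) edges.
\end{itemize}
Hence it is NP-hard to approximate bipartite \MMM{} within any constant smaller
than \(2\).
\end{theorem}

This strengthens the main theorems of both~\cite{DLM19} and~\cite{DMM21}. The
only hardness result in the proof is Theorem~\ref{thm:source} below. It comes
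from two recent preprints~\cite{OAI-SC,Bon26}, and we use it as stated there,
without reproving it. We do not use~\cite{OAI-UG}.

\begin{corollary}\label{cor:main}
It is NP-hard
\begin{enumerate}
\item[(a)] to approximate Minimum Edge Dominating Set in bipartite graphs
  within any constant smaller than \(2\);
\item[(b)] to approximate Maximum Stable Matching with Ties and Incomplete
  Lists within any constant smaller than \(\frac32\);
\item[(c)] for any fixed \(\epsilon>0\), to distinguish bipartite graphs with
  \(n\) vertices per side that contain \(K_{a,a}\) for some
  \(a\ge(\frac12-\epsilon)n\) from those that contain no \(K_{a,a}\) with
  \(a\ge\epsilon n\).
\end{enumerate}
\end{corollary}

Part~(b) matches McDermid's algorithm~\cite{McD09}. The earlier bounds were
\(\frac43\) under \UGC~\cite{Yan07} and \(\frac32\) under the stronger
hypotheses~\cite{DMM21}. The gap in part~(c) was known under
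\SSEH~\cite{Man18} and under Strong \UGC~\cite{BGHKK17}.

\subsection{Obtaining a More General Result}

In an \(r\)-uniform hypergraph every maximal matching is an
\(r\)-approximation. Whether this is optimal was left open in~\cite{DLM19}. It
is, even for \(r\)-partite hypergraphs.

\begin{theorem}\label{thm:hyper}
For every \(r\ge2\) and \(\epsilon>0\) it is NP-hard to distinguish, given an
\(r\)-partite \(r\)-uniform hypergraph with \(n\) vertices in each part,
whether some maximal matching has at most \((\frac1r+\epsilon)n\) edges, or
every maximal matching has more than \((1-\epsilon)n\) edges.
\end{theorem}

The idea is as follows. We start from a graph that either has a small set \(S\)
with a light boundary or has no sparse cut. A \emph{box} is a tuple of its
vertices in which a few entries are replaced by edges. An edge offers a choice
between its two ends. We join a box of length \(k\) to a box of length
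\(k+\sqrt k\) when the first almost embeds in the second. If there is no sparse
cut, the choices suffice to connect any two large families of boxes. If \(S\)
exists, an embedding cannot much decrease the number of entries in \(S\), which
yields a small vertex cover. The \(\sqrt k\) spare entries can increase that
number, which yields a matching inside the cover.

Several ingredients come from earlier work. Tuples of vertices with a hidden
small set appear in~\cite{RS10,Man18}, and Cartesian powers of the sparsest cut
instance in~\cite{Bon26}. Thresholding a sum of \(k\) terms with a slack of
order \(\sqrt k\) is used in~\cite{OAI-VC}. Our concentration bound is proved
by the induction of Maurey~\cite{Mau91} and Talagrand~\cite{Tal95}, and is in
the spirit of the product isoperimetry of Bobkov and Houdr\'e~\cite{BH97}. The
plan of placing a fractional matching on a vertex cover and then copying
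vertices is that of~\cite{DLM19}.

\section{Revisiting the Sparsest Cut Reduction}

For a graph \(J=(V,E)\) with nonnegative edge weights \(w\), let \(u\) be the
uniform probability measure on \(V\). Let \(\partial S\) be the set of edges
with exactly one end in \(S\).

\subsection{The Balanced Gap}

OpenAI~\cite{OAI-SC} proved that Uniform Sparsest Cut is NP-hard to approximate
within any constant. Bonnet extracted from that proof the following form, in
which the good cut is balanced and the total weight is bounded. We need both
properties.

\begin{theorem}[{\cite[Lemma~3]{Bon26}, from~\cite{OAI-SC}}]\label{thm:source}
Let \(\eta=1/40000\). For every integer \(h\ge1\) there are a constant \(W_h\)
and a polynomial-time reduction that maps a 3-CNF formula to a graph \((V,E)\)
with nonnegative rational edge weights \(w\), such that \(w(E)\le W_h\) and the
following hold.
\begin{itemize}
\item If the formula is satisfiable, some \(S\subseteq V\) has
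  \(\eta\le u(S)\le1-\eta\) and \(w(\partial S)\le1\).
\item Otherwise, \(w(\partial S)\ge h\,u(S)(1-u(S))\) for every
  \(S\subseteq V\).
\end{itemize}
\end{theorem}

\subsection{Shrinking the Cut}

Our matching requires \(S\) to be small. As in~\cite[Lemma~4]{Bon26}, we pass
to a Cartesian power.

\begin{lemma}\label{lem:small}
For all integers \(t,h\ge1\) there is a constant \(W\) such that it is NP-hard
to distinguish, given \(J=(V,E)\) with nonnegative rational weights and
\(w(E)\le W\), between the following cases.
\begin{itemize}
\item (\yes{} instance) Some \(S\subseteq V\) has
  \(\eta^t\le u(S)\le2^{-t}\) and \(w(\partial S)\le1\).
\item (\no{} instance) \(w(\partial S)\ge h\,u(S)(1-u(S))\) for every
  \(S\subseteq V\).
\end{itemize}
\end{lemma}

\begin{proof}
Take \((V_0,E_0)\) with weights \(w_0\) from Theorem~\ref{thm:source}, and let
\(V=V_0^t\). Join two tuples that differ in one coordinate, along an edge
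\(e\in E_0\), by an edge of weight \(w_0(e)/|V_0|^{t-1}\). The total weight is
at most \(W=tW_h\).

In the satisfiable case let \(S_0\) be the smaller side of the good cut, and
let \(p\in[\eta,\frac12]\) be its measure. The set \(S=S_0^t\) has measure
\(p^t\), and its boundary has weight at most \(tp^{t-1}\le t2^{1-t}\le1\).

In the unsatisfiable case take any \(S\subseteq V\), with indicator \(f\).
Apply the cut inequality on each copy of \(V_0\) obtained by fixing all
coordinates but the \(i\)-th, and write \(\Var_i\) for the variance on such a
copy. By the Efron--Stein inequality,
\[
  w(\partial S)\ge h\sum_{i=1}^t\E[\Var_i f]\ge h\Var f=h\,u(S)(1-u(S)).
  \qedhere
\]
\end{proof}

\subsection{Notation}\label{sec:notation}

Fix an integer \(r\ge2\) and a rational \(\beta\in(0,\frac1{10}]\). For
bipartite graphs, \(r=2\). We choose the remaining constants in the following
order.
\begin{enumerate}
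\item An integer \(t\) with \(2^{2-t}\le\beta^4\). Put \(p_0=\eta^t\) and
  \(\alpha=\beta^2p_0/2\).
\item An integer \(h\) with \(e^{\alpha^2h/8}>2r/\beta\). Let \(W\) be given by
  Lemma~\ref{lem:small} for \(t\) and \(h\).
\item An integer \(s\) so large that
\begin{equation}\label{eq:s}
  \frac{\alpha W}{s}\le2^{-t},\qquad
  \frac{\alpha h}{8s}\le\frac12,\qquad
  \frac{r\alpha^3h^2W}{8s}\le\frac12,\qquad
  s\sqrt{p_0}\ge\frac2\beta .
\end{equation}
\end{enumerate}
Finally, put
\[
  k=s^2,\qquad \tau=\frac{\alpha}{s},\qquad D=\alpha s,\qquad
  \lambda=\frac{\tau h}{8}.
\]
All these numbers depend only on \(r\) and \(\beta\). From now on \(J=(V,E)\)
is an instance from Lemma~\ref{lem:small}. When it is a \yes{} instance, \(S\)
denotes the set promised there.

\section{From Cuts to Boxes}\label{sec:boxes}

Let \(\kappa=\tau w(E)\). By~\eqref{eq:s}, \(\kappa\le2^{-t}\le\frac12\) and
\(\lambda\le\frac12\).

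\begin{definition}
A \emph{cell} is a singleton \(\{v\}\subseteq V\) or an edge of \(J\), viewed
as a two-element set. The set of cells is \(\Omega\). The distribution \(\pi\)
on \(\Omega\) gives probability \(\tau w(e)\) to each edge \(e\), and
\((1-\kappa)/|V|\) to each singleton. The distribution of a uniformly random
element of a \(\pi\)-random cell is denoted by \(\mu\).
\end{definition}

\begin{definition}
A \emph{box} of length \(\ell\) is a tuple
\(Q=(Q_1,\dots,Q_\ell)\in\Omega^\ell\). It is \emph{short} if \(\ell=k\) and
\emph{long} if \(\ell=k+s\). A random box is drawn from \(\pi^\ell\). The
distance from \(Q\) to a point \(y\in V^\ell\) is
\(d(Q,y)=|\{i: y_i\notin Q_i\}|\).
\end{definition}

We need one lemma for each kind of instance. In a \no{} instance, every large
family of boxes comes close to most points.

\begin{lemma}\label{lem:conc}
Let \(J\) be a \no{} instance, let \(\ell\le rk\), and let
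\(\mathcal A\subseteq\Omega^\ell\) satisfy \(\pi^\ell(\mathcal A)\ge\beta\).
Then the set
\[
  Y=\{y\in V^\ell : d(Q,y)>D\text{ for all }Q\in\mathcal A\}
\]
has \(\mu^\ell(Y)<\frac1r\).
\end{lemma}

In a \yes{} instance, let \(N(Q)\) be the number of cells of \(Q\) that meet
\(S\), and \(N^-(Q)\) the number of cells contained in \(S\). Let \(q\) be the
probability that a random cell meets \(S\), and let
\(\sigma=\sqrt{kq(1-q)}\). Write \(\Phi\) for the standard normal distribution
function, and recall that \(\Phi'\le\frac12\).

\begin{lemma}\label{lem:counts}
Let \(J\) be a \yes{} instance. Then \(0<q<1\) and \(D\le\beta\sigma\le s/4\).
Moreover, for a random short box \(Q\):
\begin{enumerate}
\item[(a)] \(\bigl|\Pr[N(Q)\le qk+x\sigma]-\Phi(x)\bigr|\le\beta\) for every
  real \(x\);
\item[(b)] \(\Pr\bigl[|N(Q)-qk|>s/4\bigr]\le\beta\);
\item[(c)] \(\Pr\bigl[N(Q)-N^-(Q)>\beta\sigma\bigr]\le\beta\).
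\end{enumerate}
For a random long box:
\begin{enumerate}
\item[(d)] with probability at least \(1-\beta\), at most \(\beta\sigma\) of
  the last \(s\) cells meet \(S\).
\end{enumerate}
\end{lemma}

\subsection{Proving Lemma~\ref{lem:conc}}

We prove a functional inequality, first for a single cell and then for boxes.
Let \(c=1+8\kappa\lambda^2\).

\begin{lemma}\label{lem:tau}
Let \(J\) be a \no{} instance and \(\ell\ge1\). Suppose that
\(F:\Omega^\ell\to[0,\infty)\) and \(G:V^\ell\to[0,\infty)\) satisfy
\(F(Q)G(y)\le e^{\lambda d(Q,y)}\) for all \(Q\) and \(y\). Then
\[
  \E_{\pi^\ell}[F]\cdot\E_{\mu^\ell}[G]\le c^\ell .
\]
\end{lemma}

\begin{proof}
Consider \(\ell=1\) first. We may assume that \(G\) is not identically zero,
and rescale both functions so that \(\max G=1\). Then \(F\le e^\lambda\)
everywhere. Define
\[
  g(v)=\max\{G(v),e^{-\lambda}\},\qquad
  \hat g(Q)=\max_{v\in Q}g(v),\qquad m=\E_\mu[g].
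\]
For \(v\in Q\) we have \(F(Q)G(v)\le1\) and \(F(Q)e^{-\lambda}\le1\), so
\(F\le1/\hat g\). Since also \(G\le g\), it suffices to show that
\(\E_\pi[m/\hat g]\le c\). The values of \(g\) and \(\hat g\), and the number
\(m\), lie in \([e^{-\lambda},1]\). This interval has length at most
\(\lambda\) and is contained in \([\frac12,1]\). Hence
\begin{equation}\label{eq:expand}
  \frac{m}{\hat g}
  =1-\frac{\hat g-m}{m}+\frac{(\hat g-m)^2}{m\hat g}
  \le1+\frac{2(\hat g-m)^2-(\hat g-m)}{m}.
\end{equation}
We bound the linear and the quadratic term by means of
\(\bar g=\E_u[g]\) and \(\Lambda=\E_u|g-\bar g|\).

For the linear term, apply the cut inequality to the level sets
\(S_x=\{v:g(v)>x\}\):
\begin{align*}
  \sum_{ab\in E}w(ab)\,|g(a)-g(b)|
  &=\int w(\partial S_x)\,dx
   \ge h\int u(S_x)(1-u(S_x))\,dx\\
  &=\frac h2\,\E_{v,v'\sim u}|g(v)-g(v')|\ge\frac{h\Lambda}2 .
\end{align*}
On an edge \(ab\), the maximum of \(g\) exceeds its average by
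\(\frac12|g(a)-g(b)|\). On a singleton the two agree. Therefore
\begin{equation}\label{eq:linear}
  \E_\pi[\hat g-m]=\frac\tau2\sum_{ab\in E}w(ab)\,|g(a)-g(b)|
  \ge\frac{\tau h\Lambda}{4}=2\lambda\Lambda .
\end{equation}

For the quadratic term, edges have total probability \(\kappa\), so they
contribute at most \(\kappa\lambda^2\). Singletons contribute at most
\(\E_u(g-m)^2=\Var_u g+(\bar g-m)^2\). Here \(\Var_u g\le\lambda\Lambda\),
because \(|g-\bar g|\le\lambda\). Also \(|\bar g-m|\le\kappa\lambda\), because
\(\mu\) is a mixture in which \(u\) has weight \(1-\kappa\). Thus
\begin{equation}\label{eq:quadratic}
  \E_\pi(\hat g-m)^2\le\lambda\Lambda+2\kappa\lambda^2 .
\end{equation}
When we substitute \eqref{eq:linear} and~\eqref{eq:quadratic} into the
expectation of~\eqref{eq:expand}, the terms with \(\Lambda\) cancel. We get
\(\E_\pi[m/\hat g]\le1+4\kappa\lambda^2/m\le c\).

Now let \(\ell>1\). Let \(\bar F(Q_\ell)\) and \(\bar G(y_\ell)\) be the
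averages of \(F\) and \(G\) over the first \(\ell-1\) coordinates. For fixed
\(Q_\ell\) and \(y_\ell\), the functions \(F(\cdot,Q_\ell)\) and
\(e^{-\lambda d(Q_\ell,y_\ell)}G(\cdot,y_\ell)\) satisfy the hypothesis for
length \(\ell-1\). By induction,
\[
  \bar F(Q_\ell)\,\bar G(y_\ell)\le c^{\ell-1}e^{\lambda d(Q_\ell,y_\ell)} .
\]
The case \(\ell=1\), applied to \(\bar F/c^{\ell-1}\) and \(\bar G\), completes
the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Apply Lemma~\ref{lem:tau} to \(F=e^{\lambda D}\mathbf 1_{\mathcal A}\) and
\(G=\mathbf 1_Y\). By~\eqref{eq:s},
\[
  c^\ell\le\exp(8\kappa\lambda^2rk)
  \le\exp\Bigl(\frac{r\alpha^3h^2W}{8s}\Bigr)<2 .
\]
Since \(\lambda D=\alpha^2h/8\), the choice of \(h\) gives
\(\pi^\ell(\mathcal A)\,\mu^\ell(Y)\le2e^{-\alpha^2h/8}<\beta/r\).
\end{proof}

\subsection{Proving Lemma~\ref{lem:counts}}

\begin{proof}
We have \((1-\kappa)u(S)\le q\le u(S)+\kappa\), so
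\(p_0/2\le q\le2^{1-t}\le\beta^4/2\). As \(\sigma=s\sqrt{q(1-q)}\), it follows
that
\[
  \frac1\beta\le\frac{s\sqrt{p_0}}2\le\sigma\le\beta^2s,\qquad
  D=\frac{\beta^2p_0s}{2}\le\beta^2\sigma,\qquad
  sq\le\sigma\sqrt{2q}\le\beta^2\sigma .
\]
In particular, \(D\le\beta\sigma\le s/4\).

The variable \(N(Q)\) is binomial, with mean \(qk\) and variance \(\sigma^2\).
The Berry--Esseen theorem bounds the error in~(a) by \(1/\sigma\le\beta\).
Chebyshev's inequality bounds the probability in~(b) by
\(16\sigma^2/s^2\le16\beta^4\le\beta\). The difference \(N(Q)-N^-(Q)\) counts
the cells in \(\partial S\), so its mean is
\(k\tau w(\partial S)\le D\le\beta^2\sigma\). The count in~(d) has mean
\(sq\le\beta^2\sigma\). Markov's inequality gives (c) and~(d).
\end{proof}

\section{A Weighted Bipartite Graph}\label{sec:weighted}

We first build a bipartite graph \(H_J\) with weights on the vertices.

\begin{definition}
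The left side \(L\) of \(H_J\) consists of all short boxes, and the right side
\(R\) of all long boxes. The weight \(\omega(Q)\) of a box is its probability,
so each side has weight \(1\). Boxes \(Q\in L\) and \(Q'\in R\) are adjacent if
there are a set \(P\subseteq[k]\) with \(|P|\ge k-2D\) and an injection
\(\iota:P\to[k+s]\) such that \(Q_i\cap Q'_{\iota(i)}\ne\emptyset\) for all
\(i\in P\).
\end{definition}

Since \(k\) and \(s\) are constants, \(H_J\) and its rational weights can be
computed in polynomial time. For a \yes{} instance we define
\[
  I_L=\{Q\in L:N^-(Q)>qk+2D\},\qquad
  I_R=\{Q'\in R:N(Q')\le qk\},
\]
and \(C=(L\setminus I_L)\cup(R\setminus I_R)\).

\begin{lemma}\label{lem:wei-yes}
If \(J\) is a \yes{} instance, then \(C\) is a vertex cover of \(H_J\) and
\(\omega(C)\le1+7\beta\).
\end{lemma}

\begin{lemma}\label{lem:wei-no}
If \(J\) is a \no{} instance, then any two sets \(A\subseteq L\) and
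\(B\subseteq R\), each of weight at least \(\beta\), are joined by an edge.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:wei-yes}]
Let \(Q\in I_L\) be adjacent to \(Q'\). The injection sends all but at most
\(2D\) of the cells of \(Q\) contained in \(S\) to distinct positions of
\(Q'\). The cells at those positions meet \(S\). Hence
\(N(Q')\ge N^-(Q)-2D>qk\), so \(Q'\notin I_R\). Thus \(C\) is a vertex cover.

As \(D\le\beta\sigma\), a short box is in \(I_L\) whenever
\(N(Q)>qk+3\beta\sigma\) and \(N(Q)-N^-(Q)\le\beta\sigma\). By
Lemma~\ref{lem:counts}(a) and~(c),
\[
  \omega(I_L)\ge1-\Phi(3\beta)-2\beta\ge\tfrac12-4\beta .
\]
A long box is in \(I_R\) whenever at most \(qk-\beta\sigma\) of its first \(k\)
cells and at most \(\beta\sigma\) of its last \(s\) cells meet \(S\). By (a)
and~(d), \(\omega(I_R)\ge\Phi(-\beta)-2\beta\ge\frac12-3\beta\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wei-no}]
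Delete the last \(s\) cells from every box of \(B\). The resulting family
\(B'\subseteq\Omega^k\) has measure at least \(\beta\). By
Lemma~\ref{lem:conc}, applied to \(A\) and to \(B'\), some point \(y\in V^k\)
is within distance \(D\) of a box \(Q\in A\) and of the first \(k\) cells of a
box \(Q'\in B\). Then \(y_i\in Q_i\cap Q'_i\) for all but at most \(2D\)
positions \(i\in[k]\). The identity map on the remaining positions shows that
\(Q\) and \(Q'\) are adjacent.
\end{proof}

\section{Towards MMM: Fractional Matchings}\label{sec:fractional}

A small vertex cover gives a small maximal matching if most of its vertices can
be matched to one another. We now construct such a matching fractionally. The
definitions are given for hypergraphs, since we reuse them in
Section~\ref{sec:hyper}.

\begin{definition}
A \emph{weighted \(r\)-graph} is an \(r\)-partite \(r\)-uniform hypergraph with
nonnegative rational vertex weights \(\omega\) that sum to \(1\) in each part.
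A \emph{fractional matching} assigns numbers \(z_e\ge0\) to the edges so that
\(\sum_{e\ni x}z_e\le\omega(x)\) for every vertex \(x\). Its \emph{value} is
\(\sum_ez_e\). It lies \emph{inside} a vertex set if that set contains every
edge with \(z_e>0\).
\end{definition}

\begin{observation}\label{obs:random}
Let \(A_1,\dots,A_r\) be subsets of the respective parts, each of weight at
least \(\theta>0\). Suppose that there is a random edge whose \(j\)-th vertex
is distributed as \(\omega\) conditioned on \(A_j\), for every \(j\). Then
\(z_e=\theta\Pr[e]\) is a fractional matching of value \(\theta\) inside
\(A_1\cup\dots\cup A_r\). Indeed, the load on \(x\in A_j\) is
\(\theta\,\omega(x)/\omega(A_j)\le\omega(x)\).
\end{observation}

\begin{lemma}\label{lem:frac}
If \(J\) is a \yes{} instance, then \(H_J\) has a fractional matching of value
\(\frac12-3\beta\) inside \(C\).
\end{lemma}

\subsection{Proving Lemma~\ref{lem:frac}}

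The spare cells of a long box let us raise the count \(N\) by any amount up to
\(s\), while keeping the correct conditional distribution.

\begin{lemma}\label{lem:couple}
Let \(J\) be a \yes{} instance, and let \(a,b\) be integers with
\(0\le a\le k\) and \(a\le b\le a+s\). There is a random pair \((Q,Q')\) such
that
\begin{itemize}
\item \(Q\) is distributed as \(\pi^k\) conditioned on \(N(Q)=a\);
\item \(Q'\) is distributed as \(\pi^{k+s}\) conditioned on \(N(Q')=b\);
\item the cells of \(Q\) always form a sub-multiset of the cells of \(Q'\).
\end{itemize}
\end{lemma}

\begin{proof}
Draw \(b\) cells from \(\pi\) conditioned on meeting \(S\), and \(k+s-b\) cells
from \(\pi\) conditioned on missing \(S\), all independently. Let \(Q'\) list
all of them in a uniformly random order. Let \(Q\) list the first \(a\) cells
of the first kind and the first \(k-a\) of the second kind, also in a uniformly
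random order. There are enough cells, because \(a\le b\) and
\(k-a\le k+s-b\).

In a random box conditioned on its count, the positions that meet \(S\) form a
uniformly random set of the given size. Given this set, the cells are
independent and have the two conditional laws above. So both distributions are
as claimed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
Consider the sets
\[
  A_L=\{Q\in L: qk-\tfrac s2\le N(Q)\le qk\},\qquad
  A_R=\{Q'\in R: qk<N(Q')\le qk+\tfrac s2\}.
\]
Both are contained in \(C\). By Lemma~\ref{lem:counts}(a) and~(b),
\(\omega(A_L)\ge\frac12-2\beta\). A long box is in \(A_R\) whenever the count
of its first \(k\) cells lies in \((qk,qk+\frac s4]\) and the count of its last
\(s\) cells is at most \(\beta\sigma\le\frac s4\). By (a), (b) and~(d),
\(\omega(A_R)\ge\frac12-3\beta\).

Draw \(a\) as the count of a random short box conditioned on \(A_L\).
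Independently, draw \(b\) as the count of a random long box conditioned on
\(A_R\). Then \(a\le b\le a+s\), so we can draw \((Q,Q')\) from
Lemma~\ref{lem:couple}. This pair is always an edge of \(H_J\). Membership in
\(A_L\) and \(A_R\) depends only on the counts, so the two ends are distributed
as \(\omega\) conditioned on \(A_L\) and on \(A_R\).
Observation~\ref{obs:random} finishes the proof.
\end{proof}

\section{Unweighted MMM}\label{sec:unweighted}

We remove the weights by copying vertices.

\begin{definition}
Let \(H\) be a weighted \(r\)-graph with at most \(m\) vertices in each part,
and let \(n=\lceil2rm^r/\beta\rceil\). The unweighted hypergraph \(H^*\) has
\(\lfloor n\omega(x)\rfloor\) or \(\lfloor n\omega(x)\rfloor+1\) copies of each
vertex \(x\), chosen so that every part has exactly \(n\) vertices. A tuple of
copies is an edge of \(H^*\) when the tuple of originals is an edge of \(H\).
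\end{definition}

For fixed \(r\) and \(\beta\) this takes polynomial time. A set \(A\) within
one part of \(H\) has at most \(n\omega(A)+m\) copies.

\begin{lemma}[Soundness]\label{lem:sound}
Suppose that any \(r\) sets of weight at least \(\beta\), one in each part of
\(H\), span an edge. Then any \(r\) sets of size at least \(2\beta n\), one in
each part of \(H^*\), span an edge. In particular, every maximal matching of
\(H^*\) has more than \((1-2\beta)n\) edges.
\end{lemma}

\begin{proof}
Let \(U_1,\dots,U_r\) be such sets in \(H^*\), and let \(A_j\) be the set of
originals of \(U_j\). Then
\(2\beta n\le n\omega(A_j)+m\le n\omega(A_j)+\beta n\), so
\(\omega(A_j)\ge\beta\). The sets \(A_j\) span an edge, and its vertices have
copies in the sets \(U_j\). For the last claim, note that the vertices left
unmatched by a maximal matching span no edge.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
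Suppose that \(H\) has a vertex cover \(C\) and a fractional matching \(z\) of
value \(\theta\) inside \(C\). Then \(H^*\) has a maximal matching with at most
\(\bigl(\omega(C)-(r-1)\theta+\beta\bigr)n\) edges.
\end{lemma}

\begin{proof}
The copies of \(C\) form a vertex cover \(C^*\) of \(H^*\), with
\(|C^*|\le n\omega(C)+rm\). For each edge \(e\) of \(H\) take
\(\lfloor nz_e\rfloor\) copies of \(e\). All these can be chosen disjoint,
because the number of them that use a vertex \(x\) is an integer not exceeding
\(n\omega(x)\). We obtain a matching \(M_0\) inside \(C^*\) with
\(|M_0|\ge\theta n-m^r\).

Extend \(M_0\) to a maximal matching \(M\). Each edge of \(M_0\) uses \(r\)
vertices of \(C^*\), and each other edge of \(M\) uses at least one. Hence
\[
  |M|\le|C^*|-(r-1)|M_0|
  \le\bigl(\omega(C)-(r-1)\theta\bigr)n+rm+(r-1)m^r .
\]
The last two terms sum to at most \(2rm^r\le\beta n\).
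\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(r=2\) and a rational \(\beta\le\min\{\frac1{10},\frac\epsilon{11}\}\),
and map \(J\) to the bipartite graph \(H_J^*\). If \(J\) is a \yes{} instance,
Lemmas~\ref{lem:wei-yes}, \ref{lem:frac} and~\ref{lem:complete} give a maximal
matching of size at most
\[
  \Bigl(1+7\beta-\bigl(\tfrac12-3\beta\bigr)+\beta\Bigr)n
  =\bigl(\tfrac12+11\beta\bigr)n .
\]
If \(J\) is a \no{} instance, Lemmas~\ref{lem:wei-no} and~\ref{lem:sound} give
the second case of the theorem. The ratio \((1-\epsilon)/(\frac12+\epsilon)\)
tends to \(2\) as \(\epsilon\to0\).
\end{proof}

\subsection{Hardness of Related Problems}

In Maximum Stable Matching with Ties and Incomplete Lists, the agents on two
sides rank their acceptable partners, possibly with ties. Any acceptable
partner is better than none. A matching is stable if no two mutually acceptable
agents both strictly prefer each other to their current situation. The goal is
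a largest stable matching. Its connection with bipartite \MMM{} is
known~\cite{HIMY15,DMM21}, and we include the short argument.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part~(a) follows from the equality of optima in~\cite{YG80}.

For~(b), take a graph \(G\) from Theorem~\ref{thm:main}. Give each vertex \(v\)
a new partner \(v'\), who accepts only \(v\). Let \(v\) rank all its neighbours
in \(G\) tied in first place, and \(v'\) last. A stable matching restricts to a
maximal matching \(M\) of \(G\), and has at most
\(|M|+2(n-|M|)=2n-|M|\) edges. Conversely, a maximal matching \(M\) of \(G\)
becomes a stable matching of exactly this size when every unmatched \(v\) is
paired with \(v'\). So the optimum is at least \((\frac32-\epsilon)n\) in a
\yes{} instance and less than \((1+\epsilon)n\) in a \no{} instance.

For~(c), take the bipartite complement of \(G\). In a \yes{} instance the small
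maximal matching leaves at least \((\frac12-\epsilon)n\) vertices unmatched on
each side, and they form a biclique in the complement. In a \no{} instance
there is no biclique with at least \(\epsilon n\) vertices on each side.
\end{proof}

\section{Tight Result for Hypergraphs}\label{sec:hyper}

For general \(r\) we compare \(r\) counts with one another. A vertex now
carries \(r\) boxes, and in the \(j\)-th part it is the \(j\)-th box that has
spare cells. Assume \(\epsilon<1\), and fix the constants of
Section~\ref{sec:notation} for a rational \(\beta\le\epsilon/(16r^2)\).

\begin{definition}
A point \(y\in V^k\) \emph{fits} in a short or long box \(Q\) if there is an
injection \(\iota\), from a set of at least \(k-D\) positions of \(y\) to the
positions of \(Q\), such that \(y_a\in Q_{\iota(a)}\) for every \(a\) in that
set.

The weighted \(r\)-graph \(K_J\) has parts \(X_1,\dots,X_r\). The part \(X_j\)
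consists of all tuples of boxes \(x=(x^1,\dots,x^r)\) in which \(x^j\) is long
and the others are short. The weight of \(x\) is the product of the
probabilities of its boxes. A tuple \((x_1,\dots,x_r)\) with \(x_j\in X_j\) is
an edge if there are points \(y^1,\dots,y^r\in V^k\) such that \(y^i\) fits in
\(x_j^i\) for all \(i,j\in[r]\).
\end{definition}

The edges can be listed in polynomial time by trying all points and injections.

\begin{lemma}\label{lem:hyp-yes}
If \(J\) is a \yes{} instance, then \(K_J\) has a vertex cover of weight at
most \(1+8r^2\beta\), and inside it a fractional matching of value at least
\(\frac1r-8r\beta\).
\end{lemma}

\begin{proof}
\emph{The cover.} Let
\[
  C_j=\{x\in X_j: N(x^j)\ge N^-(x^i)-2D\text{ for all }i\ne j\}.
\]
For a point \(y\), let \(N(y)\) be the number of its coordinates in \(S\). If
\(y\) fits in \(Q\), then \(N(Q)\ge N(y)-D\). If in addition \(Q\) is short,
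the injection misses at most \(D\) of its positions, so \(N^-(Q)\le N(y)+D\).
Take an edge with points \(y^1,\dots,y^r\), and choose \(j\) maximising
\(N(y^j)\). For \(i\ne j\),
\[
  N(x_j^j)\ge N(y^j)-D\ge N(y^i)-D\ge N^-(x_j^i)-2D .
\]
Thus \(x_j\in C_j\), and \(C_1\cup\dots\cup C_r\) is a vertex cover.

\emph{Its weight.} Draw \(x\in X_j\) according to the weights. Let \(Z_i\) be
the number of cells that meet \(S\) among the first \(k\) cells of \(x^i\). The
variables \(Z_1,\dots,Z_r\) are independent and identically distributed. Call
\(x\) \emph{typical} if
\begin{itemize}
\item \(|Z_i-qk|\le s/4\) for all \(i\), and \(N(x^j)\le Z_j+\beta\sigma\);
\item \(N^-(x^i)\ge Z_i-\beta\sigma\) and \(|Z_i-Z_j|>4\beta\sigma\) for all
  \(i\ne j\).
\end{itemize}
By Lemma~\ref{lem:counts}(a), \(Z_i\) falls in a given interval of length
\(8\beta\sigma\) with probability at most \(6\beta\). Together with (b), (c)
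and~(d), this shows that \(x\) fails to be typical with probability at most
\(r\beta+\beta+(r-1)(\beta+6\beta)\le8r\beta\).

If \(x\in C_j\) is typical, then for all \(i\ne j\) we have
\(Z_j\ge Z_i-2\beta\sigma-2D\ge Z_i-4\beta\sigma\), and hence \(Z_j>Z_i\). By
symmetry, \(Z_j\) is the strict maximum with probability at most \(\frac1r\).
So \(\omega(C_j)\le\frac1r+8r\beta\).

\emph{The matching.} Let
\[
  A_j=\{x\in X_j: 0\le N(x^j)-N(x^i)\le s\text{ for all }i\ne j\}
  \subseteq C_j .
\]
A typical \(x\) with \(Z_j=\max_iZ_i\) belongs to \(A_j\), because its
differences lie between \(0\) and \(\frac s2+\beta\sigma\le s\). By symmetry,
\(Z_j\) is a maximum with probability at least \(\frac1r\). So the sets \(A_j\)
have a common weight \(\theta\ge\frac1r-8r\beta>0\).

Draw \(b\) from the distribution of \(N(x^j)\) conditioned on \(x\in A_j\),
which does not depend on \(j\). Given \(b\), draw \(a_1,\dots,a_r\)
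independently from the binomial distribution with parameters \(k\) and \(q\),
conditioned on the interval \([b-s,b]\). For every \(j\), the tuple
\((b,(a_i)_{i\ne j})\) is then distributed as the counts of a random vertex
conditioned on \(A_j\).

Independently for each \(i\), use Lemma~\ref{lem:couple} to draw a short box
\(Q^i\) and a long box \(\hat Q^i\) with counts \(a_i\) and \(b\). Put
\[
  x_j=(Q^1,\dots,Q^{j-1},\hat Q^j,Q^{j+1},\dots,Q^r).
\]
Then \(x_j\) is distributed as \(\omega\) conditioned on \(A_j\). Any point
\(y^i\) with \(d(Q^i,y^i)=0\) fits in both \(Q^i\) and \(\hat Q^i\), so
\((x_1,\dots,x_r)\) is an edge. Observation~\ref{obs:random} gives the
fractional matching.
\end{proof}

\begin{lemma}\label{lem:hyp-no}
If \(J\) is a \no{} instance, then any sets \(B_j\subseteq X_j\)
(\(j\in[r]\)), each of weight at least \(\beta\), span an edge of \(K_J\).
\end{lemma}

\begin{proof}
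In every vertex of \(B_j\), delete the last \(s\) cells of the long box and
concatenate the \(r\) boxes. This gives a family
\(\mathcal A_j\subseteq\Omega^{rk}\) of measure at least \(\beta\). By
Lemma~\ref{lem:conc} and the union bound, some point
\((y^1,\dots,y^r)\in V^{rk}\) is within distance \(D\) of a member of each
\(\mathcal A_j\). Let \(x_j\in B_j\) be a vertex that gave rise to this member.
Each \(y^i\) fits in each \(x_j^i\) through the identity map, so
\((x_1,\dots,x_r)\) is an edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Map \(J\) to \(K_J^*\). In a \yes{} instance, Lemmas~\ref{lem:hyp-yes}
and~\ref{lem:complete} give a maximal matching of size at most
\[
  \Bigl(1+8r^2\beta-(r-1)\bigl(\tfrac1r-8r\beta\bigr)+\beta\Bigr)n
  \le\bigl(\tfrac1r+16r^2\beta\bigr)n\le\bigl(\tfrac1r+\epsilon\bigr)n .
\]
In a \no{} instance, Lemmas~\ref{lem:hyp-no} and~\ref{lem:sound} show that
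every maximal matching has more than \((1-2\beta)n\ge(1-\epsilon)n\) edges.
\end{proof}

\section{Conclusion}

Unless \(\mathrm{P}=\mathrm{NP}\), the greedy algorithm has the best constant
ratio for \MMM{} in bipartite graphs and in \(r\)-partite \(r\)-uniform
hypergraphs. We close with two questions.

The degrees in our instances grow with the input, and the exponent of the
running time grows as \(\epsilon\) decreases. How quickly does the best
achievable ratio approach \(2\), as a function of the maximum degree or of the
number of vertices?

Lemma~\ref{lem:conc} turns a gap in edge expansion into a strong form of vertex
expansion. It does not give the nearly perfect edge expansion of small sets
that \SSEH{} asks for. It would be interesting to know which other consequences
of \SSEH{} or Strong \UGC{} can be derived from it.

\end{document}
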